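\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,tikz}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\uu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\ww}{\mathbf{w}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\ehr}{Ehr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

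\title{Partial Permutohedra and a Lattice Tiling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The partial permutohedron $\cP(m,n)$ is the convex hull of the words of length $m$ on the letters $0,1,\ldots,n$ in which only $0$ may be repeated. Behrend, Castillo, Chavez, Diaz-Lopez, Escobar, Harris and Insko determined its faces for all $m$ and $n$, and its volume for all $n\ge m-1$. We give short proofs of both theorems, starting from the definition. For the volume, we show that $2^m$ products of partial permutohedra fit together into the Voronoi cell of a lattice. The square of the generating function of the volumes is therefore given by an elementary determinant, and the closed formula follows by taking a square root. For the faces, we read off the chain which indexes a face from any linear functional maximized on it. A discrete form of the volume argument also gives a short proof of Behrend's formula for the Ehrhart polynomial of $\cP(m,n)$ with $n\ge m-1$.
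\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}
The volume of a polytope is easy to find when its translates by a lattice tile space, since it is then the determinant of the lattice. A polytope which does not tile may still be a piece of one which does, and this can be enough to determine its volume.

In this paper, we apply this idea to the \emph{partial permutohedra} $\cP(m,n)$ of Heuer and Striker~\cite{HS}. Behrend, Castillo, Chavez, Diaz-Lopez, Escobar, Harris and Insko~\cite{BCC} proved two principal theorems about these polytopes. One is a bijection, conjectured in~\cite{HS}, between the nonempty faces of $\cP(m,n)$ and a set of chains of subsets of $\{1,\ldots,m\}$~\cite[Theorem~3.6]{BCC}. The other, which is our main subject, is the formula
\begin{equation}\label{eq:intro}
\vol\cP(m,n)=m!\,[z^m]\,\sqrt{1-z}\;e^{(n+1/2)z}\qquad\text{for }n\ge m-1,
\end{equation}
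where $[z^m]$ extracts the coefficient of $z^m$~\cite[Theorem~4.5]{BCC}. We prove both theorems in full, without using any result of~\cite{BCC} or~\cite{HS}.

The proofs of~\eqref{eq:intro} known to us follow one of two routes. The first goes back to the work of Amanbayeva and Wang~\cite{AW} and Stong~\cite{Stong} on the parking function polytope, a translate of $\cP(m,m-1)$. One cuts the polytope into pyramids, identifies their bases, and uses the volume of the regular permutohedron to obtain a recursion. In~\cite{BCC}, this recursion is turned into a differential equation, which is solved in terms of the tree function, and the coefficients are extracted by a form of Lagrange inversion. The independent proof of Hanada, Lentfer and Vindas-Mel\'endez~\cite{HLV} is related, and uses Ramanujan's master theorem. The second route is to take the leading coefficient in Behrend's formula for the Ehrhart polynomial~\cite{Behrend}. That formula, and its recent extension by Hill, Luo, Trinh and Vindas-Mel\'endez~\cite{HLTV}, rest on Postnikov's count of the lattice points of generalized permutohedra~\cite[Theorem~11.3]{Postnikov}, an enumeration of graphs with at most one cycle per component, and again the tree function. Our proof of~\eqref{eq:intro} needs none of these tools.

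In Section~\ref{sec:background}, we fix notation and derive the inequalities which define $\cP(m,n)$.

In Section~\ref{sec:faces}, we prove the bijection for faces, as Theorem~\ref{thm:faces}. The proof in~\cite{BCC} uses the classifications of vertices and facets from~\cite{HS}, the simplicity of $\cP(m,n)$, and a description of the vertices of each face. Black and Sanyal~\cite[Theorem~7.5]{BS} obtained the bijection from monotone path polytopes of polymatroids, and Liu and Thawinrak~\cite{LT} described the normal fans of a larger class of polytopes using preorder cones. We also work with normal cones, by way of Edmonds' greedy algorithm~\cite{Edmonds}. This method is standard, and the gain is that one explicit identity,~\eqref{eq:w}, takes the place of the preparatory theory. The later sections do not depend on this one.

In Section~\ref{sec:volume}, we prove~\eqref{eq:intro}, as Theorem~\ref{thm:volume}, by computing the volume of the difference body $\cP(m,n)-\cP(m,n)$ in two ways. The coordinate hyperplanes cut this body into products of two partial permutohedra (Lemma~\ref{lem:cut}), and it is also the Voronoi cell of a lattice (Lemma~\ref{lem:tile}). With $N=2n+1$, this gives
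\begin{equation}\label{eq:conv}
\sum_{k=0}^m\binom mk\vol\cP(k,n)\,\vol\cP(m-k,n)=N^{m-1}(N-m)\qquad\text{for }n\ge m-1.
\end{equation}
The right side has exponential generating function $(1-z)e^{Nz}$, whose square root is the series in~\eqref{eq:intro}. Each lemma is a case of a known principle, credited in Remark~\ref{rem:credit} and proved here directly. To our knowledge, the identity~\eqref{eq:conv} and this approach to the volume have not appeared before.

In Section~\ref{sec:ehrhart}, we count lattice points in a similar way, and recover in Theorem~\ref{thm:ehrhart} the formula conjectured in~\cite[Conjecture~6.5]{BCC} and proved in~\cite{Behrend}. (Defant~\cite{Defant} mentions a further proof of that formula, which we have not seen.) This supplementary section uses two classical results, Stanley's formula for zonotopes and the matrix-tree theorem.

\section{Background}\label{sec:background}
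Throughout, $m$ and $n$ are positive integers and $[m]=\{1,\ldots,m\}$. The standard basis of $\RR^m$ is $\e_1,\ldots,\e_m$, and the standard inner product is $\langle\cdot,\cdot\rangle$. For $S\subseteq[m]$ and $\xx\in\RR^m$, let $\one_S=\sum_{i\in S}\e_i$ and $\xx(S)=\sum_{i\in S}x_i$. We write $I$ for an identity matrix and $J$ for a square matrix of ones.

The \emph{level vectors} of $\ww\in\RR^m$ are the nonzero vectors of the form
\[\one_{\{i\,\mid\,w_i\ge r\}}\quad\text{or}\quad-\one_{\{i\,\mid\,w_i\le-r\}},\qquad\text{with }r>0.\]
Integrating over $r$ shows that $\ww$ is a positive combination of its level vectors. If $\ww\in\ZZ^m$, then $\ww$ is simply the sum of the displayed vectors over $r=1,2,\ldots$.

\subsection{Faces and Voronoi cells}\label{ssec:standard}
For a polytope $\cP\subseteq\RR^m$ and $\ww\in\RR^m$, let $\cP^{\ww}$ be the set of points of $\cP$ which maximize $\langle\ww,\cdot\rangle$. These sets are the nonempty faces of $\cP$. For a nonempty face $\cF$, the set $\{\ww\mid\cP^{\ww}=\cF\}$ is the relative interior of the \emph{normal cone} of $\cF$, and has dimension $m-\dim\cF$ (see~\cite[Section~7.1]{Ziegler}).

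Let $M$ be an invertible $m\times m$ matrix, and let $\|\cdot\|$ be the norm of any inner product on $\RR^m$. The \emph{Voronoi cell} of the lattice $M\ZZ^m$ is
\[\{\xx\in\RR^m\mid\|\xx\|\le\|\xx-M\uu\|\text{ for all }\uu\in\ZZ^m\}.\]
Every point has a nearest lattice point, which is unique outside a countable union of hyperplanes. So, up to a null set, the cell is a fundamental domain for the lattice, as is $M[0,1)^m$. Its volume is therefore $|\det M|$. Here and below, volume means the usual Lebesgue measure $\vol$, whichever norm is used.

\subsection{Description of the partial permutohedron}
\begin{definition}
A \emph{word} is a vector in $\{0,1,\ldots,n\}^m$ with no repeated nonzero entry. The \emph{partial permutohedron} $\cP(m,n)$ is the convex hull of all words.
\end{definition}

Define the weakly increasing function
\[f(k)=\sum_{r=1}^k\max(n+1-r,0),\qquad k=0,1,2,\ldots.\]
The \emph{greedy word} of a list $i_1,\ldots,i_k$ of distinct elements of $[m]$ has entry $\max(n+1-r,0)$ in position $i_r$, for each $r$, and zeros elsewhere. Its entries in any initial segment $S$ of the list have sum $f(|S|)$.

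The following is a weak form of~\cite[Theorems~5.10 and~5.11]{HS}, in which redundant inequalities are allowed. The proof is the greedy argument of~\cite{Edmonds}.

\begin{proposition}\label{prop:ineq}
For any $m$ and $n$,
\[\cP(m,n)=\{\xx\in\RR^m\mid x_i\ge0\text{ for all }i\in[m],\ \ \xx(S)\le f(|S|)\text{ for all }S\subseteq[m]\}.\]
\end{proposition}

\begin{proof}
Every word satisfies these inequalities. Conversely, suppose that $\xx$ satisfies them, and let $\ww\in\RR^m$. List the positions $i$ with $w_i>0$ in weakly decreasing order of $w_i$, and let $\vv$ be the greedy word of the list. For a level vector $\one_S$ of $\ww$ we have $\vv(S)=f(|S|)\ge\xx(S)$, and for a level vector $-\one_S$ we have $\vv(S)=0\le\xx(S)$. Hence $\langle\ww,\xx\rangle\le\langle\ww,\vv\rangle$. Thus no hyperplane strictly separates $\xx$ from $\cP(m,n)$, and so $\xx\in\cP(m,n)$.
\end{proof}

\section{Faces of the partial permutohedron}\label{sec:faces}
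In this section, $m$ and $n$ are arbitrary. We first recall the chains and the map of~\cite[Theorem~3.6]{BCC}.

\begin{definition}
Let $\cC(m,n)$ be the set of chains $C=(A_1\subsetneq\cdots\subsetneq A_\ell)$ of subsets of $[m]$, with $\ell\ge1$, such that $|A_\ell\setminus A_j|\le n-1$ whenever $A_j\ne\varnothing$. A \emph{missing rank} of $C$ is an integer between $0$ and $|A_\ell|$ which is not the size of any $A_j$, so there are $|A_\ell|-\ell+1$ of these.

Call $C$ \emph{full} if $A_1=\varnothing$ and $|A_\ell|\ge n$. For $1\le j<\ell$, put $S_j=A_\ell\setminus A_j$, except that $S_1=[m]$ if $C$ is full. Finally, let
\begin{equation}\label{eq:FC}
\cF_C=\{\xx\in\cP(m,n)\mid x_i=0\text{ for all }i\notin A_\ell,\ \ \xx(S_j)=f(|S_j|)\text{ for all }1\le j<\ell\}.
\end{equation}
\end{definition}

\begin{theorem}[Theorem 3.6 in \cite{BCC}]\label{thm:faces}
The map $C\mapsto\cF_C$ is a bijection from $\cC(m,n)$ to the set of nonempty faces of $\cP(m,n)$, and the dimension of $\cF_C$ is the number of missing ranks of $C$.
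\end{theorem}

\begin{proof}
Write $\cP=\cP(m,n)$. Given $C$, put $A=A_\ell$, $B_1=A_1$ and $B_j=A_j\setminus A_{j-1}$ for $j\ge2$. List all elements of the blocks $B_\ell,\ldots,B_2$ in turn, followed by any number of elements of $B_1$, using any order within each block. The greedy word of such a list lies in $\cF_C$. Indeed, each $A\setminus A_j$ is an initial segment, and if $C$ is full then the list has at least $n$ terms, so that the entries have sum $f(n)=f(m)$. In particular, $\cF_C\ne\varnothing$.

Let $\cN_C$ be the set of linear combinations, with all coefficients positive, of the vectors
\begin{equation}\label{eq:gens}
-\e_i\quad(i\notin A),\qquad\one_{S_j}\quad(1\le j<\ell),
\end{equation}
the empty combination being $\mathbf 0$. These vectors are the outer normals of the valid inequalities which are made tight in~\eqref{eq:FC}. Since $\cF_C\ne\varnothing$, it follows that
\begin{equation}\label{eq:max}
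\cP^{\ww}=\cF_C\qquad\text{for all }\ww\in\cN_C,
\end{equation}
so $\cF_C$ is a nonempty face.

\smallskip
\noindent\emph{Surjectivity.} By~\eqref{eq:max}, it suffices to show that every $\ww\in\RR^m$ lies in some $\cN_C$. Let $\tau$ be the $n$th largest entry of $\ww$, counted with multiplicity, if $\ww$ has at least $n$ positive entries, and let $\tau=0$ otherwise. In both cases, at most $n-1$ entries exceed $\tau$. Put $A=\{i\mid w_i\ge\tau\}$, let $0=c_1<\cdots<c_\ell$ be the elements of $\{0\}\cup\{w_i\mid i\in A\}$, and let $C$ be the chain of sets $A_j=\{i\in A\mid w_i\le c_j\}$. If $A_j\ne\varnothing$, then $c_j\ge\tau$ and hence $|A\setminus A_j|\le n-1$. Thus $C\in\cC(m,n)$. Moreover, $C$ is full exactly when $\tau>0$, and then $c_2=\tau$. We now have
\begin{equation}\label{eq:w}
\ww=\sum_{j=1}^{\ell-1}(c_{j+1}-c_j)\,\one_{S_j}+\sum_{i\notin A}(\tau-w_i)(-\e_i),
\end{equation}
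because the $i$th entry of the first sum is $w_i$ for $i\in A$, and $\tau$ for $i\notin A$. So $\ww\in\cN_C$.

\smallskip
\noindent\emph{Injectivity.} We recover $C$ from $\cF_C$. Let $i\in B_j$ and $S=A\setminus A_j$. As $A_j\ne\varnothing$, we have $|S|\le n-1$, and $\xx(S)=f(|S|)$ on $\cF_C$. Therefore
\[x_i\le f(|S|+1)-f(|S|)=n-|A\setminus A_j|\qquad\text{on }\cF_C,\]
with equality at a greedy word which lists $i$ first in its block. These maxima are positive and increase strictly with $j$, while $x_i=0$ on $\cF_C$ for $i\notin A$. So $\cF_C$ determines the nonempty blocks and their order, and hence the nonempty sets of $C$. It also determines whether $A_1=\varnothing$. If $A_1=\varnothing$, then $\xx([m])$ is constant on $\cF_C$ by~\eqref{eq:FC}. If not, then greedy words which list no element and one element of $B_1$ have different sums.

\smallskip
\noindent\emph{Dimension.} The sets $\cN_C$ cover $\RR^m$ and the faces $\cF_C$ are distinct, so~\eqref{eq:max} gives $\cN_C=\{\ww\mid\cP^{\ww}=\cF_C\}$. The vectors~\eqref{eq:gens} are linearly independent, since the sets $S_j\cap A$ are nonempty and strictly nested. Hence $\dim\cF_C=m-(m-|A|)-(\ell-1)=|A|-\ell+1$.
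\end{proof}

\begin{remark}
The proof shows that every normal cone of $\cP(m,n)$ is generated by linearly independent vectors. Thus the simplicity of $\cP(m,n)$, which is an ingredient of the proof in~\cite{BCC}, is here a consequence.
\end{remark}

\section{Volume of the partial permutohedron $\cP(m,n)$ with $n\ge m-1$}\label{sec:volume}
Fix $n$, and write
\[N=2n+1,\qquad V_0=1,\qquad V_k=\vol\cP(k,n)\ \text{ for }k\ge1.\]

\subsection{Two computations of a volume}
Consider the centrally symmetric polytope
\[\cD(m,n)=\bigl\{\xx\in\RR^m\bigm||\xx(S)|\le f(|S|)\text{ for all }S\subseteq[m]\bigr\}.\]

\begin{lemma}\label{lem:cut}
For any $m$ and $n$, we have $\vol\cD(m,n)=\sum_{k=0}^m\binom mk V_kV_{m-k}$.
\end{lemma}

\begin{proof}
Let $A\subseteq[m]$ and $B=[m]\setminus A$, and consider the orthant in which $x_i\ge0$ for $i\in A$ and $x_i\le0$ for $i\in B$. There we have $\xx(S\cap B)\le\xx(S)\le\xx(S\cap A)$. Since $f$ is weakly increasing, the inequalities of $\cD(m,n)$ with $S\subseteq A$ or $S\subseteq B$ imply all the others. By Proposition~\ref{prop:ineq}, the part of $\cD(m,n)$ in this orthant is therefore the product of $\cP(|A|,n)$ in the coordinates $A$ and $-\cP(|B|,n)$ in the coordinates $B$. Now sum over $A$.
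\end{proof}

\begin{lemma}\label{lem:tile}
For $n\ge m-1$, we have $\vol\cD(m,n)=N^{m-1}(N-m)$.
\end{lemma}

\begin{proof}
The symmetric $m\times m$ matrix $M=NI-J$ has eigenvalues $N,\ldots,N,N-m$. So it is positive definite, with determinant $N^{m-1}(N-m)$. We show that $\cD(m,n)$ is a Voronoi cell of $M\ZZ^m$.

For $k\le m\le n+1$, we have $2f(k)=k(N-k)$, and this is the value of $\langle\uu,M\uu\rangle$ at $\uu=\pm\one_S$ with $|S|=k$. Hence $\cD(m,n)$ is defined by the inequalities
\begin{equation}\label{eq:voronoi}
2\langle\uu,\xx\rangle\le\langle\uu,M\uu\rangle
\end{equation}
for all $\uu$ of the form $\pm\one_S$.

These imply~\eqref{eq:voronoi} for all $\uu\in\ZZ^m$. To see this, write $\uu=\uu_1+\cdots+\uu_p$ as a sum of its level vectors, with repetitions allowed. Two summands $\uu_a$ and $\uu_b$ either have the same sign and nested supports $S\subseteq T$, or have opposite signs and disjoint supports $S$ and $T$. Accordingly, $\langle\uu_a,M\uu_b\rangle$ equals $|S|(N-|T|)$ or $|S||T|$, and so is nonnegative. Thus, for $\xx\in\cD(m,n)$,
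\[2\langle\uu,\xx\rangle=\sum_{a=1}^p2\langle\uu_a,\xx\rangle\le\sum_{a=1}^p\langle\uu_a,M\uu_a\rangle\le\langle\uu,M\uu\rangle.\]

Finally, the norm given by $\|\xx\|^2=\langle\xx,M^{-1}\xx\rangle$ satisfies
\[\|\xx-M\uu\|^2-\|\xx\|^2=\langle\uu,M\uu\rangle-2\langle\uu,\xx\rangle.\]
So $\cD(m,n)$ is the Voronoi cell of $M\ZZ^m$ for this norm, and its volume is $\det M$ by Section~\ref{ssec:standard}.
\end{proof}

\subsection{Closed formulae for the volume}
The main theorem now follows. We state it in all three forms given in~\cite{BCC}, with the convention $(2i-3)!!=-\prod_{j=1}^i(2j-3)$ for $i\ge0$.

\begin{theorem}[Theorem 4.5 in \cite{BCC}]\label{thm:volume}
If $n\ge m-1$, then the normalized volume $v(m,n)=m!\,\vol\cP(m,n)$ satisfies
\begin{align}
v(m,n)&=(m!)^2\,[z^m]\,\sqrt{1-z}\;e^{(n+1/2)z}\label{eq:v1}\\
&=-\frac{m!}{2^m}\sum_{i=0}^m\binom mi(2i-3)!!\,(2n+1)^{m-i}\label{eq:v2}\\
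&=-\frac{m!}{2^m}\sum_{0\le i\le j\le m}\binom mj\binom ji(2i-3)!!\,(2n)^{m-j}.\label{eq:v3}
\end{align}
\end{theorem}

\begin{proof}
Consider the formal power series $F(z)=\sum_{k\ge0}V_kz^k/k!$ and $G(z)=\sqrt{1-z}\,e^{Nz/2}$, both with constant term $1$. For every $m$ with $1\le m\le n+1$, Lemmas~\ref{lem:cut} and~\ref{lem:tile} give
\[[z^m]\,F(z)^2=\frac{N^m-mN^{m-1}}{m!}=[z^m]\,(1-z)e^{Nz}=[z^m]\,G(z)^2.\]
So $z^{n+2}$ divides $(F-G)(F+G)$. Since $F+G$ is invertible, $z^{n+2}$ divides $F-G$, which is~\eqref{eq:v1}. Substituting $\sqrt{1-z}=-\sum_{i\ge0}(2i-3)!!\,z^i/(2^i\,i!)$ gives~\eqref{eq:v2}, and expanding $(2n+1)^{m-i}$ by the binomial theorem gives~\eqref{eq:v3}.
\end{proof}

\begin{example}
Let $n=2$, so that $N=5$. For $m=1,2,3$, the two lemmas give
\[2V_1=4,\qquad2V_2+2V_1^2=15,\qquad2V_3+6V_1V_2=50.\]
Hence $V_1=2$, $V_2=7/2$ and $V_3=4$. The case $m=2$ is shown in Figure~\ref{fig:hexagon}.
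\end{example}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[gray!25] (0,0)--(2,0)--(2,1)--(1,2)--(0,2)--cycle;
\fill[gray!25] (0,0)--(-2,0)--(-2,-1)--(-1,-2)--(0,-2)--cycle;
\draw[thick] (2,1)--(1,2)--(-2,2)--(-2,-1)--(-1,-2)--(2,-2)--cycle;
\draw (-2,0)--(2,0) (0,-2)--(0,2);
\node at (0.9,0.9) {$V_2$};
\node at (-0.9,-0.9) {$V_2$};
\node at (-1,1) {$V_1^2$};
\node at (1,-1) {$V_1^2$};
\end{tikzpicture}
\caption{The hexagon $\cD(2,2)$ consists of two copies of $\cP(2,2)$ and two squares. It tiles the plane under the lattice generated by $(4,-1)$ and $(-1,4)$, so its area is $15$.}
\label{fig:hexagon}
\end{figure}

\begin{remark}\label{rem:credit}
Proposition~\ref{prop:ineq} and the proof of Lemma~\ref{lem:cut} show that $\cD(m,n)=\cP(m,n)-\cP(m,n)$. The dissection is a case of the one for differences of anti-blocking polytopes due to Chappell, Friedl and Sanyal~\cite[Lemma~3.12]{CFS}; see also~\cite{ASS}. The reduction to the vectors $\pm\one_S$ in Lemma~\ref{lem:tile} is the classical description of the Voronoi cell of a lattice with an obtuse superbase, for which see Conway and Sloane~\cite{CS}. What makes the two fit together is that $2f(|S|)$ is the value at $\one_S$ of a suitable quadratic form when $n\ge m-1$.
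\end{remark}

\begin{remark}
The recursion~\cite[Theorem~4.1]{BCC}, from which Theorem~\ref{thm:volume} was first derived, can be recovered from it. The recursion states that, for $n\ge m-1$,
\[v(m,n)=(m-1)!\sum_{k=1}^m\binom mk\,k^{k-2}\,\frac{k(N-k)}2\,\frac{v(m-k,n-k)}{(m-k)!},\]
where the boundary values $v(0,\cdot)=1$ and $v(1,0)=0$ also satisfy~\eqref{eq:v1}. With $y=ze^{-z}$, equation~\eqref{eq:v1} gives $v(m-k,n-k)=((m-k)!)^2\,[z^m]\,y^kG(z)$. By the classical expansion $\sum_{k\ge1}k^{k-1}y^k/k!=z$ and its consequence $\sum_{k\ge1}k^ky^k/k!=z/(1-z)$, the right side of the recursion is
\[(m-1)!\,m!\,[z^m]\Bigl(\frac{Nz}2-\frac z{2(1-z)}\Bigr)G(z)=(m-1)!\,m!\,[z^m]\,zG'(z)=v(m,n).\]
\end{remark}

\section{Ehrhart polynomial of the partial permutohedron $\cP(m,n)$ with $n\ge m-1$}\label{sec:ehrhart}
We now replace volume by the number $\ehr(\cP,t)=|t\cP\cap\ZZ^m|$ of lattice points in a dilate, where $t$ is a positive integer.

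\subsection{Zonotopes and forests}
We use the following two results.

\begin{proposition}[Theorem 2.2 in \cite{Stanley}]\label{prop:zonotope}
For a finite set $X\subseteq\ZZ^m$, the number of lattice points in the Minkowski sum of the segments $[\mathbf 0,\vv]$, $\vv\in X$, is $\sum_Yg(Y)$. Here $Y$ ranges over the linearly independent subsets of $X$, and $g(Y)$ is the greatest common divisor of the maximal minors of the matrix with columns $Y$, with $g(\varnothing)=1$.
\end{proposition}

\begin{proposition}[Matrix-tree theorem, see \cite{Chaiken}]\label{prop:forest}
Let $\Lambda$ be the Laplacian matrix of an edge-weighted graph on $[m]$, and let $\Lambda_R$ be obtained by deleting the rows and columns in $R\subseteq[m]$. Then $\det\Lambda_R$ is the sum, over all spanning forests with exactly one vertex of $R$ in each tree, of the product of the edge weights.
\end{proposition}

\subsection{The formula}
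\begin{theorem}[Behrend \cite{Behrend}]\label{thm:ehrhart}
If $n\ge m-1$, then
\[\ehr(\cP(m,n),t)=m!\,[z^m]\,\sqrt{1-tz}\;e^{(nt+t/2+1)z-tz^2/4}.\]
\end{theorem}

\begin{proof}
Fix $n$ and $t$, and put $E_0=1$, $E_k=\ehr(\cP(k,n),t)$, $N=2n+1$ and $K=Nt+2$. For $1\le m\le n+1$, we count in two ways the lattice points of
\[\cZ=\{\xx\in\RR^m\mid-tf(|S|)-|S|\le\xx(S)\le tf(|S|)\text{ for all }S\subseteq[m]\}.\]

\noindent\textbf{(1).} For $\xx\in\ZZ^m$, let $A=\{i\mid x_i\ge0\}$ and $B=\{i\mid x_i\le-1\}$. As in Lemma~\ref{lem:cut}, only the inequalities with $S\subseteq A$ or $S\subseteq B$ matter. They say that $(x_i)_{i\in A}\in t\cP(|A|,n)$ and $(-1-x_i)_{i\in B}\in t\cP(|B|,n)$. Hence
\begin{equation}\label{eq:count1}
|\cZ\cap\ZZ^m|=\sum_{k=0}^m\binom mkE_kE_{m-k}.
\end{equation}

\noindent\textbf{(2).} Let $L=(N-m)t+1$. We claim that
\begin{equation}\label{eq:zonotope}
\cZ=-(nt+1)\one_{[m]}+\sum_{i=1}^m[\mathbf 0,L\e_i]+\sum_{i<j}[t\e_i,t\e_j].
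\end{equation}
The maximum of $\langle\ww,\cdot\rangle$ on the right side is
\[h(\ww)=-(nt+1)\,\ww([m])+L\sum_i\max(w_i,0)+t\sum_{i<j}\max(w_i,w_j).\]
Every weak inequality among $0,w_1,\ldots,w_m$ is inherited by the level vectors of $\ww$, so $h$ is linear on the cone which they generate. The right side of~\eqref{eq:zonotope} is therefore defined by the inequalities $\langle\uu,\xx\rangle\le h(\uu)$ with $\uu=\pm\one_S$. For $|S|=k$, we have
\begin{align*}
h(\one_S)&=(L-nt-1)k+t\tbinom k2+tk(m-k)=tf(k),\\
h(-\one_S)&=(nt+1)k-t\tbinom k2=tf(k)+k,
\end{align*}
which proves the claim.

\smallskip
\noindent\textbf{(3).} The vectors $\e_i$ and $\e_i-\e_j$ ($i<j$) form a reduced incidence matrix of the complete graph on $\{0\}\cup[m]$. So all of their minors are $0$ or $\pm1$, and their independent subsets correspond to forests on $[m]$ with at most one marked vertex in each tree. By~\eqref{eq:zonotope} and Proposition~\ref{prop:zonotope},
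\[|\cZ\cap\ZZ^m|=\sum_Ht^{e(H)}\prod_T(1+L|T|),\]
where $H$ ranges over the forests on $[m]$, $e(H)$ is the number of edges of $H$, and $T$ ranges over the vertex sets of its trees.

Since $1+L|T|=(L+1)|T|-(|T|-1)$, we may expand the product by choosing in each tree either a vertex, with weight $L+1$, or an edge, with weight $-1$. The chosen edges form a matching, say with $j$ edges and vertex set $R$, and they contribute $(-t)^j$. Let $R'$ consist of $R$ and the chosen vertices. Deleting the matching leaves a forest with exactly one vertex of $R'$ in each tree, and for a given matching and given $R'$, each such forest arises once. Apply Proposition~\ref{prop:forest} to the complete graph with all edge weights $t$, for which $\Lambda=t(mI-J)$. For a given matching, the remaining choices then have total weight
\[\sum_{R'\supseteq R}(L+1)^{|R'\setminus R|}\det\Lambda_{R'}=\det\bigl((L+1)I+\Lambda_R\bigr)=\det(KI-tJ)=K^r-rtK^{r-1},\]
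where the last two matrices have size $r=m-2j$. There are $m!/(2^j\,j!\,r!)$ matchings with $j$ edges, so
\begin{equation}\label{eq:count2}
|\cZ\cap\ZZ^m|=m!\sum_{2j+r=m}\frac{(-t/2)^j}{j!}\cdot\frac{K^r-rtK^{r-1}}{r!}=m!\,[z^m]\,(1-tz)\,e^{Kz-tz^2/2}.
\end{equation}

By~\eqref{eq:count1} and~\eqref{eq:count2}, the square of $\sum_kE_kz^k/k!$ agrees with $(1-tz)e^{Kz-tz^2/2}$ modulo $z^{n+2}$. Taking square roots, as in the proof of Theorem~\ref{thm:volume}, gives the result.
\end{proof}

\subsection{Further directions}
Lemma~\ref{lem:cut} and equation~\eqref{eq:count1} hold for all $m$ and $n$, but Lemma~\ref{lem:tile} does not. For example, $\cD(3,1)$ has volume $10/3$, whereas the corresponding matrix $M$ is singular. Our method thus gives no formula for $n<m-1$, a range in which the volume is computed for $n\le4$ in~\cite[Section~5]{BCC}. By Lemma~\ref{lem:cut}, it would be enough to find the volumes of the centrally symmetric polytopes $\cD(m,n)$ in that range.

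\begin{thebibliography}{99}

\bibitem{AW} A.~Amanbayeva and D.~Wang, \emph{The convex hull of parking functions of length $n$}, Enumer. Comb. Appl. \textbf{2} (2022), no.~2, Paper No.~S2R10.

\bibitem{ASS} S.~Artstein-Avidan, S.~Sadovsky and R.~Sanyal, \emph{Geometric inequalities for anti-blocking bodies}, arXiv:2008.10394.

\bibitem{Behrend} R.~E. Behrend, \emph{Ehrhart polynomials of partial permutohedra}, arXiv:2403.06975.

\bibitem{BCC} R.~E. Behrend, F.~Castillo, A.~Chavez, A.~Diaz-Lopez, L.~Escobar, P.~E. Harris and E.~Insko, \emph{Partial permutohedra}, arXiv:2207.14253.

\bibitem{BS} A.~E. Black and R.~Sanyal, \emph{Underlying flag polymatroids}, arXiv:2207.12221.

\bibitem{Chaiken} S.~Chaiken, \emph{A combinatorial proof of the all minors matrix tree theorem}, SIAM J. Algebraic Discrete Methods \textbf{3} (1982), 319--329.

\bibitem{CFS} T.~Chappell, T.~Friedl and R.~Sanyal, \emph{Two double poset polytopes}, SIAM J. Discrete Math. \textbf{31} (2017), 2378--2413.

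\bibitem{CS} J.~H. Conway and N.~J.~A. Sloane, \emph{Low-dimensional lattices. VI. Voronoi reduction of three-dimensional lattices}, Proc. Roy. Soc. London Ser.~A \textbf{436} (1992), 55--68.

\bibitem{Defant} C.~Defant, \emph{Short proofs in algebraic and enumerative combinatorics}, arXiv:2605.19979.

\bibitem{Edmonds} J.~Edmonds, \emph{Submodular functions, matroids, and certain polyhedra}, Combinatorial Structures and their Applications, Gordon and Breach, New York, 1970, pp.~69--87.

\bibitem{HLV} M.~Hanada, J.~Lentfer and A.~R. Vindas-Mel\'endez, \emph{Generalized parking function polytopes}, arXiv:2212.06885.

\bibitem{HS} D.~Heuer and J.~Striker, \emph{Partial permutation and alternating sign matrix polytopes}, SIAM J. Discrete Math. \textbf{36} (2022), 2863--2888.

\bibitem{HLTV} C.~Hill, A.~Luo, V.~Trinh and A.~R. Vindas-Mel\'endez, \emph{Lattice slices, Ehrhart polynomials, and magic positivity of generalized parking-function polytopes}, arXiv:2607.15503.

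\bibitem{LT} F.~Liu and W.~Thawinrak, \emph{Parking function polytopes}, arXiv:2512.14199.

\bibitem{Postnikov} A.~Postnikov, \emph{Permutohedra, associahedra, and beyond}, Int. Math. Res. Not. IMRN (2009), no.~6, 1026--1106.

\bibitem{Stanley} R.~P. Stanley, \emph{A zonotope associated with graphical degree sequences}, Applied Geometry and Discrete Mathematics, DIMACS Ser. Discrete Math. Theoret. Comput. Sci., vol.~4, Amer. Math. Soc., 1991, pp.~555--570.

\bibitem{Stong} R.~Stong, \emph{Solution to Problem 12191}, Amer. Math. Monthly \textbf{129} (2022).

\bibitem{Ziegler} G.~M. Ziegler, \emph{Lectures on polytopes}, Graduate Texts in Mathematics, vol.~152, Springer, New York, 1995.

\end{thebibliography}
\end{document}
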